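\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathbb{R}^2}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Bd}{\operatorname{Bd}}
\newcommand{\rB}{\overline{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A direct proof of the topological classification of plane flows
having a globally attracting singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Esp\'in Buend\'ia and Jim\'enez L\'opez showed that continuous plane flows
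with finitely many separatrices and an unstable, globally attracting
singular point are classified by a finite invariant, the canonical feasible
set. We give a short and self-contained proof of their theorem. An explicit
formula turns each half of a canonical region, together with its boundary,
into a square carrying the vertical flow. Topological equivalences are
obtained by matching these squares, and the invariant is read from their
corners. Neither the Markus--Neumann theorem nor any result on plane Peano
continua is needed.
\end{abstract}

\noindent{\bf Mathematics Subject Classification:} 34C37, 37C10, 37C15.

\section{Introduction and statement of the main result}

A basic aim of the qualitative theory of plane systems
\[
 x'=P(x,y),\qquad y'=Q(x,y),
\]
is to list their phase portraits up to topological equivalence. Even for
polynomial $P$ and $Q$, this has only been achieved within special families.
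One natural family consists of the systems all of whose orbits converge, in
positive time, to a single singular point, say the origin $\zero$. If that
point is stable, the portrait is the one of a linear node. Otherwise there
are homoclinic loops, which can be nested and directed in many ways.

The customary tool for such problems is the theorem of Markus \cite{Ma} and
Neumann \cite{Ne}, which recovers a flow from its separatrices and one orbit
in each complementary region. Esp\'in Buend\'ia and Jim\'enez L\'opez
corrected its statement in \cite{EJ2}, and used it in \cite{EJ1} to classify
unstable global attraction for all continuous flows with finitely many
separatrices, a class which includes the polynomial ones. Their main theorem
is the following. Its terms are explained in Section~\ref{prelim} and
Definition~\ref{feasible}.

\begin{maintheorem}[{\cite[Theorem~A]{EJ1}}]
\label{main}
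Let $\Phi$ and $\Phi'$ be flows on $\RR$ with finitely many separatrices,
and let $\X$ and $\X'$ be separatrix skeletons for them. Suppose that, for
both flows, $\zero$ is a global attractor and is not positively stable. Then
these conditions are equivalent:
\begin{itemize}
\item[(i)] the flows $\Phi$ and $\Phi'$ are topologically equivalent;
\item[(ii)] there is a compatibility bijection $\xi:\X\to\X'$ taking at
 least one heteroclinic separatrix to a heteroclinic separatrix;
\item[(iii)] for some orientations $\Theta,\Theta'$ of $\RR$ and some
 heteroclinic separatrices $\Sigma$ of $\Phi$ and $\Sigma'$ of $\Phi'$, the
 canonical feasible sets of $(\Phi,\Theta,\Sigma)$ and
 $(\Phi',\Theta',\Sigma')$ coincide.
\end{itemize}
\end{maintheorem}

The proof in \cite{EJ1} draws on Markus's description of canonical regions,
on the corrected Markus--Neumann theorem, on the Adkisson--MacLane extension
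theorem for Peano continua \cite{AM}, and on the characterization of the
sphere among Janiszewski spaces \cite{Ku}. It also needs a study of the
nesting order of all homoclinic orbits, and a separate analysis of the
directions of the orbits bounding a region.

Our purpose is to prove Theorem~\ref{main} without any of these. The
argument rests on one formula. Give half of a canonical region coordinates
$(x,t)$, where $x$ labels the orbit and $t$ is time, and let
$\tau_1(x),\dots,\tau_k(x)$ be the times at which the orbit $x$ passes by
the $k$ separatrices in the boundary. If $\theta:\R\to(0,1)$ is an
increasing homeomorphism, then replacing $t$ by
\[
 \frac1k\sum_{i=1}^k\theta\bigl(t-\tau_i(x)\bigr)
\]
makes this half region a square, with the separatrices lined up along one
side (Proposition~\ref{square}). The squares give at once the types of the
boundary orbits, the existence of a heteroclinic separatrix, the required
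equivalences, and the order in which the skeleton reaches $\zero$. After
that, condition (ii) is handled by counting modulo $4$.

Cutting a plane foliation into strips goes back to Kaplan \cite{Ka}, and the
use of the orbit space to Haefliger and Reeb \cite{HR}. The works closest to
our method are those of Maksymenko and Polulyakh, who proved for a wide
class of foliated surfaces that closures of half strips have standard models
\cite[Theorem~1.8]{MP}, and of the same authors with Soroka, who encoded the
gluing of strips by a graph \cite{MPS}. Our Lemma~\ref{product},
Proposition~\ref{square}(a) and Lemma~\ref{gluing} are counterparts of their
results, which we do not use. The above formula, which we have not met
elsewhere, is what permits a short proof here. Lemma~\ref{simple} is
\cite[Lemma~3.7]{EJ1} with a modified argument, and Lemma~\ref{corners} is
the familiar link between the faces of an embedded graph and the cyclic
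order at a vertex.

The paper \cite{EJ1} also contains a polynomial realization theorem and an
explicit example. These are separate results and are not treated here.

\section{Preliminary notions}
\label{prelim}

Arcs, circles and (closed) disks are meant in the topological sense. We
write $\RR_\infty=\RR\cup\{\infty\}$ for the sphere and
$M=\RR\setminus\{\zero\}$. A \emph{flow} is a continuous action
$(t,z)\mapsto\Phi_t(z)$ of $\R$ on $\RR$. Local flows of vector fields are
covered after a change of time. A \emph{topological equivalence} is a
homeomorphism taking orbits onto orbits and preserving their directions.

Throughout, $\zero$ is a \emph{global attractor}: it is a singular point and
$\Phi_t(z)\to\zero$ as $t\to\infty$, for every $z$. Hence the orbits in $M$,
called \emph{regular}, are neither singular nor periodic. The origin is
\emph{positively stable} if it has arbitrarily small positively invariant
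neighbourhoods. A regular orbit $\Gamma$ is \emph{homoclinic} if it tends to
$\zero$ as $t\to-\infty$, and \emph{heteroclinic} if it tends to $\infty$.
In the first case $E(\Gamma)$ is the plane disk bounded by
$\Gamma\cup\{\zero\}$.

A \emph{transversal} is an open arc $T\subset M$ such that, for some
$\epsilon>0$, the map $(u,t)\mapsto\Phi_t(u)$ is a homeomorphism from
$T\times(-\epsilon,\epsilon)$ onto an open set. Its open subarcs are
transversals too, and the times at which an orbit meets $T$ are at least
$\epsilon$ apart. Besides the Jordan curve theorem and partitions of unity,
we use only the following classical facts.
\begin{itemize}
\item[(F1)] Every point of $M$ lies on a transversal (the flow box theorem
 for continuous flows \cite{Wh,Ha}).
\item[(F2)] If an orbit meets a transversal $T$ successively at $p$ and $q$,
 then the piece of orbit and the piece of $T$ between these points form a
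 circle. One of the two disks it bounds in $\RR_\infty$ is negatively
 invariant and contains no point of the orbit later than $q$. (This is the
 Poincar\'e--Bendixson construction: orbits can only cross the circle
 through $T$, and all do so in the same direction.)
\item[(F3)] Suppose that $n\geq2$ arcs run from an interior point of a disk
 to its boundary, touching the boundary only at their endpoints and each
 other only at the initial point. Then they cut the interior into $n$
 sectors, each bounded by two arcs with consecutive endpoints and the piece
 of boundary between them.
\item[(F4)] A connected, second countable, Hausdorff $1$-manifold without
 boundary is an open arc or a circle.
\end{itemize}

\subsection{On separatrices and skeletons}

As in \cite{EJ1}, a \emph{solid strip} is an invariant open connected set
$S\subset M$ whose closure in $M$ consists of $S$ and two more orbits, and
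carries a flow equivalent to the vertical flow on $[0,1]\times\R$. An orbit
lying in no solid strip is a \emph{separatrix}; thus $\{\zero\}$ is one. The
union of the separatrices is closed, and the components of its complement
are the \emph{canonical regions}. A \emph{separatrix skeleton} $\X$ consists
of all separatrices and one orbit from each canonical region, which we call
its \emph{representative}.

The closure in $M$ of a solid strip is invariant, and the coordinate in
$[0,1]$ is continuous on it and distinguishes its orbits. Therefore:
\begin{itemize}
\item[(S)] If $u$ lies on no separatrix, $z_n\to u$ and
 $\Phi_{t_n}(z_n)\to w\in M$, then $w$ lies on the orbit of $u$.
\end{itemize}

\subsection{On configurations and compatibility}

Let $\X$ be finite, with all its regular orbits homoclinic or heteroclinic
(this will follow from Section~\ref{general}). A circle $C$ around $\zero$
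is \emph{small} if the disk it bounds contains no regular orbit of $\X$
entirely. For a regular $\Gamma\in\X$, let $\Gamma^+$ be its last point on
$C$ and, if $\Gamma$ is homoclinic, let $\Gamma^-$ be its first one. These
are the $\omega$- and $\alpha$-points of \cite{EJ1}. We call them
\emph{marked points}; together they form the \emph{configuration} of $\X$ in
$C$. Two marked points are \emph{neighbours} if they are consecutive on $C$.

A bijection $\xi:\X\to\X'$ is a \emph{compatibility bijection} if there are
small circles $C,C'$ and a homeomorphism $\mu:C\to C'$ which takes one
configuration onto the other and satisfies
$\mu(C\cap\Gamma)=C'\cap\xi(\Gamma)$ for all $\Gamma\in\X$. It is not
required to respect time directions, nor to take separatrices to
separatrices.

\subsection{A lemma on extensions}

\begin{lemma}
\label{extension}
Let $Z$ be a closed subset of a compact metric space $A$. Assume that each
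point of $Z$ has arbitrarily small neighbourhoods $U$ with $U\setminus Z$
non-empty and connected. Then any homeomorphism $f$ from $A\setminus Z$ onto
a closed subset of $M$ extends to a continuous map $A\to\RR_\infty$ sending
$Z$ into $\{\zero,\infty\}$.
\end{lemma}

\begin{proof}
Let $a\in Z$ and $r>1$. The preimage of $\{1/r\leq|z|\leq r\}$ is a compact
subset of $A\setminus Z$, so it misses one of the given neighbourhoods $U$
of $a$. The connected set $f(U\setminus Z)$ then lies in $\{|z|<1/r\}$ or in
$\{|z|>r\}$. Thus $f$ has limit $\zero$ or $\infty$ at $a$, and these limits
define the extension.
\end{proof}

\begin{remark}
\label{punctured}
An equivalence between the restrictions of $\Phi$ and $\Phi'$ to $M$ extends
to an equivalence on $\RR$. Indeed, the lemma applies to it and to its
inverse with $A=\RR_\infty$ and $Z=\{\zero,\infty\}$. The resulting
homeomorphism of the sphere fixes $\zero$, because forward orbits tend to
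$\zero$.
\end{remark}

\section{General results on global attraction}
\label{general}

Call a transversal \emph{simple} if no orbit meets it twice.

\begin{lemma}
\label{simple}
Every $z\in M$ lies on a simple transversal.
\end{lemma}

\begin{proof}
Take a transversal $T$ through $z$. If it is not simple, let $K$ be the
circle and $D$ the negatively invariant disk given by (F2). The orbit of $q$
tends to $\zero$ outside $D$, and $\zero\notin K$, so $\zero\notin D$. No
point of $D$ has an $\alpha$-limit point in $\RR$, for the orbit of the
latter, and hence $\zero$, would lie in $D$. So backward orbits from $D$
tend to $\infty$. It follows that $K$ separates $\zero$ from $\infty$ and
that all orbits meeting $K$ are heteroclinic.

There are uncountably many such orbits, as each meets $T$ in a countable
set. Choose one, $\Lambda$, not containing $z$. Some open subarc
$T'\subset T$ contains $z$ and misses the arc
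$\Lambda\cup\{\zero,\infty\}$. If $T'$ were not simple, the first paragraph
would give a circle disjoint from this arc and separating its endpoints,
which is absurd.
\end{proof}

If $T$ is simple, then $(u,t)\mapsto\Phi_t(u)$ is continuous, open and
injective on $T\times\R$. So it is a homeomorphism onto an invariant open
set, the \emph{tube} of $T$.

From now on $\Phi$ satisfies the hypotheses of Theorem~\ref{main}, and a
skeleton $\X$ is fixed.

\begin{lemma}
\label{product}
For each canonical region $\Omega$ there is a curve $s:(-1,1)\to\Omega$ such
that $(x,t)\mapsto\Phi_t(s(x))$ is a homeomorphism from $(-1,1)\times\R$
onto $\Omega$.
\end{lemma}

\begin{proof}
Let $J$ be the space of orbits of $\Omega$, with the quotient topology. The
projection $\Omega\to J$ is open and maps each simple transversal in
$\Omega$ homeomorphically onto an open set. By (S), $J$ is Hausdorff. Hence
it is an open arc or a circle, by (F4).

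The time coordinate $f$ of a tube satisfies $f(\Phi_t(z))=f(z)+t$. Averaging
these coordinates with a partition of unity on $J$ gives a continuous
function on $\Omega$ with the same property. Let $s(x)$ be its only zero on
the orbit $x\in J$. In each tube, this function differs from the time
coordinate by a continuous function of the orbit. Hence
$(x,t)\mapsto\Phi_t(s(x))$ is a homeomorphism $J\times\R\to\Omega$.

Suppose that $J$ is a circle. Then $s(J)$ is compact, so $\Omega$ is closed
in $M$ by (S), and $\Omega=M$. Thus $\Phi$ is equivalent to the flow of
$z'=-z$ on $M$, and then on $\RR$ by Remark~\ref{punctured}. This is
impossible, since $\zero$ is not positively stable.
\end{proof}

We arrange that $s(0)$ lies on the representative $\gamma$ of $\Omega$, and
put $p_\gamma=s(0)$. The subsets $x\geq0$ and $x\leq0$ of $\Omega$ are its
\emph{half strips}. For each regular separatrix $\Gamma$ we fix a point
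$p_\Gamma\in\Gamma$ and a simple transversal $T_\Gamma$ through it, short
enough to miss the other separatrices.

Each component of $T_\Gamma\setminus\{p_\Gamma\}$ lies in a canonical
region. The coordinate $x$ of that region is injective, hence monotone, on
the component. Its limit at $p_\Gamma$ is $1$ or $-1$, because a limit
$x_0\in(-1,1)$ would put $p_\Gamma$ on the orbit of $s(x_0)$, by (S). We say
that $\Gamma$ \emph{borders} the corresponding half strip. The two
components give different half strips, as $T_\Gamma$ is simple. Thus
\emph{every regular separatrix borders exactly two half strips.}

Let $H$ be a half strip, bordered by $\Gamma_1,\dots,\Gamma_k$, where
$k\geq0$. Changing the sign of $x$ if necessary, we write
$H=\{\Phi_t(s(x)):0\leq x<1,\ t\in\R\}$. For $x$ near $1$, the orbit of
$s(x)$ meets $T_{\Gamma_i}$ at a time $\tau_i(x)$ depending continuously on
$x$, and the meeting point tends to $p_{\Gamma_i}$ as $x\to1$. Keeping its
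values near $1$, we extend $\tau_i$ continuously to $[0,1)$ so that
$\tau_i(0)=0$.

Suppose that points $z_n=\Phi_{t_n}(s(x_n))$ of $H$ converge to
$w\in M\setminus H$. Then $x_n\to1$ by (S), so $w$ lies in no canonical
region and belongs to a separatrix $\Gamma$. The orbits of the points $z_n$
meet $T_\Gamma$ at points tending to $p_\Gamma$, whence $\Gamma$ borders
$H$. Therefore the closure of $H$ in $M$ is
\[
 F_H=H\cup\Gamma_1\cup\dots\cup\Gamma_k ,
\]
and the coordinates of the tube of $T_{\Gamma_i}$ show that
\begin{equation}
\label{converge}
 \Phi_{t_n}(s(x_n))\to\Phi_t(p_{\Gamma_i})
 \quad\Longleftrightarrow\quad
 x_n\to1\ \text{ and }\ t_n-\tau_i(x_n)\to t .
\end{equation}
If $i\neq j$, then $\tau_j-\tau_i$ has no finite limit along a sequence
$x_n\to1$. Otherwise, taking $t_n=\tau_j(x_n)$ in \eqref{converge}, we would
get a sequence with one limit in $\Gamma_i$ and another in $\Gamma_j$. Being
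continuous, $\tau_j-\tau_i$ tends to $\infty$ or to $-\infty$. So there is a
unique numbering for which
\begin{equation}
\label{order}
 \tau_{i+1}(x)-\tau_i(x)\to\infty\quad\text{as }x\to1\qquad(1\leq i<k).
\end{equation}
We call $(\Gamma_1,\dots,\Gamma_k)$, so numbered, the \emph{itinerary} of
$H$. Each canonical region thus has two itineraries.

\begin{remark}
\label{invariance}
An itinerary lists the separatrices on which the orbits of $\Omega$
accumulate as they approach one end of the orbit space. By \eqref{converge}
and \eqref{order}, $\Gamma_i$ precedes $\Gamma_j$ exactly when, along those
orbits, points converging to a point of $\Gamma_i$ eventually come before
points converging to a point of $\Gamma_j$. Hence the two itineraries of
$\Omega$ do not depend on our choices, including that of $\X$, and they are
preserved by topological equivalences. Note also that there are finitely
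many half strips, since a canonical region other than $M$ has a regular
separatrix in its boundary.
\end{remark}

Fix once and for all an increasing homeomorphism $\theta:\R\to(0,1)$, and
let $Q=[0,1]^2$. For $k\geq1$, let $Z_k$ consist of the top and bottom sides
of $Q$ and the points $(1,i/k)$, $0<i<k$. Let $Z_0$ consist of the top,
bottom and right sides. The \emph{vertical orbits} of $Q\setminus Z_k$ are
the components of its intersections with vertical lines, directed upwards.
See Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.3]
 \foreach \a in {0.25,0.5,0.75}{
  \draw[gray] (\a,0)--(\a,1);
  \draw[gray,->] (\a,0)--(\a,0.52);}
 \draw (0,0)--(0,1);
 \draw[->] (0,0)--(0,0.52);
 \draw (1,0)--(1,1);
 \foreach \b in {0.19,0.52,0.85}{\draw[->] (1,0)--(1,\b);}
 \draw[line width=2pt] (0,0)--(1,0);
 \draw[line width=2pt] (0,1)--(1,1);
 \fill (1,0.333) circle (0.02);
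 \fill (1,0.667) circle (0.02);
 \node[left] at (0,0.5) {$\gamma$};
 \node[right] at (1,0.167) {$\Gamma_1$};
 \node[right] at (1,0.5) {$\Gamma_2$};
 \node[right] at (1,0.833) {$\Gamma_3$};
 \node[above] at (0.5,1) {$\zero$};
 \node[below] at (0.5,0) {$\zero$ or $\infty$};
\end{tikzpicture}
\caption{The square of a half strip with $k=3$. The thick sides and the two
dots form $Z_3$. Both dots are sent to $\zero$.\label{fig}}
\end{figure}

\begin{proposition}
\label{square}
Let $H$ be a half strip with representative $\gamma$ and itinerary
$(\Gamma_1,\dots,\Gamma_k)$. There is a continuous map
$\chi_H:Q\to\RR_\infty$ such that:
\begin{itemize}
\item[(a)] $\chi_H$ maps $Q\setminus Z_k$ homeomorphically onto $F_H$,
 taking vertical orbits onto orbits and preserving directions;
\item[(b)] $\chi_H(0,\theta(t))=\Phi_t(p_\gamma)$ and
 $\chi_H\bigl(1,(i-1+\theta(t))/k\bigr)=\Phi_t(p_{\Gamma_i})$ for
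 $t\in\R$ and $1\leq i\leq k$;
\item[(c)] $\chi_H$ sends $Z_k$ to $\zero$, except that when $k\geq1$ the
 whole bottom side may be sent to $\infty$ instead.
\end{itemize}
\end{proposition}

\begin{proof}
Put
\[
 g(x,t)=\frac1k\sum_{i=1}^k\theta\bigl(t-\tau_i(x)\bigr),
\]
or $g(x,t)=\theta(t)$ if $k=0$, and define $\psi:F_H\to Q\setminus Z_k$ by
\[
 \psi\bigl(\Phi_t(s(x))\bigr)=\bigl(x,g(x,t)\bigr),\qquad
 \psi\bigl(\Phi_t(p_{\Gamma_i})\bigr)
   =\Bigl(1,\frac{i-1+\theta(t)}{k}\Bigr).
\]
The function $g$ is continuous, and each $g(x,\cdot)$ is an increasing
homeomorphism $\R\to(0,1)$. So $\psi$ maps $H$ homeomorphically onto
$[0,1)\times(0,1)$. It also maps $\Gamma_1\cup\dots\cup\Gamma_k$
homeomorphically onto the rest of $Q\setminus Z_k$, since each $\Gamma_i$ is
the only separatrix in its tube. In view of \eqref{converge}, $\psi$ will be
a homeomorphism once we check that, when $x_n\to1$,
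\[
 t_n-\tau_i(x_n)\to t
 \quad\Longleftrightarrow\quad
 g(x_n,t_n)\to\frac{i-1+\theta(t)}{k}.
\]
If the left side holds, then by \eqref{order} the summands before the $i$th
tend to $1$ and those after it tend to $0$, which gives the right side.
Conversely, assume the right side and let $t_n-\tau_i(x_n)$ tend to
$t'\in[-\infty,\infty]$ along a subsequence. By \eqref{order} again,
$t'=\infty$ would make the limit of $g(x_n,t_n)$ at least $i/k$, and
$t'=-\infty$ would make it at most $(i-1)/k$. So $t'$ is finite, and $t'=t$
by the implication already proved.

Extend $\psi^{-1}$ to $\chi_H$ by Lemma~\ref{extension}. Then (a) holds, and
so does (b) because $g(0,t)=\theta(t)$. On each component of $Z_k$ the map
$\chi_H$ is constant, equal to $\zero$ or $\infty$. The value is $\zero$ if
the component contains the upper end of a vertical orbit, by global
attraction. This only leaves out the bottom side when $k\geq1$, proving (c).
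\end{proof}

\begin{corollary}
\label{types}
Every canonical region is of one of two kinds.
\begin{itemize}
\item Its orbits, and all entries of its itineraries, are homoclinic.
\item Its orbits are heteroclinic, and each of its itineraries consists of a
 heteroclinic separatrix followed by zero or more homoclinic ones.
\end{itemize}
There is a region of the second kind. In particular, $\Phi$ has a
heteroclinic separatrix.
\end{corollary}

\begin{proof}
The alternative follows from (c), as both half strips contain the
representative. The finitely many compact sets $\chi_H(Q)$ cover $M$, so one
of them contains $\infty$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We say that $\Phi$ and $\Phi'$ \emph{have the same itineraries} if their
regular separatrices and their canonical regions can be put in bijection so
that the two itineraries of each region become those of the corresponding
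region.

\begin{lemma}
\label{gluing}
If $\Phi$ and $\Phi'$ have the same itineraries, then there is a topological
equivalence between them which takes the orbits of $\X$ onto those of $\X'$.
\end{lemma}

\begin{proof}
The bijections match each half strip $H$ with a half strip $H'$, and each
regular $\Gamma\in\X$ with some $\Gamma'\in\X'$. Define
$h=\chi_{H'}\circ\chi_H^{-1}$ on $F_H$. By Proposition~\ref{square}(b), on a
regular orbit $\Gamma\in\X$ we have
$h(\Phi_t(p_\Gamma))=\Phi'_t(p_{\Gamma'})$, whichever half strip is used.
The sets $F_H$ form a finite closed cover of $M$ and overlap only along such
orbits. Hence $h$ is well defined and continuous on $M$, and its inverse is
obtained in the same way. By Proposition~\ref{square}(a) and
Remark~\ref{punctured}, $h$ extends to the desired equivalence.
\end{proof}

It remains to compare the itineraries with the configuration of $\X$ in a
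small circle $C$.

\begin{lemma}
\label{corners}
Let $H$ be a half strip with representative $\gamma$ and itinerary
$(\Gamma_1,\dots,\Gamma_k)$. If $k=0$, then $\gamma^-$ and $\gamma^+$ are
neighbours. If $k\geq1$, then so are the points in each of the pairs
\[
 \{\Gamma_i^+,\Gamma_{i+1}^-\}\quad(1\leq i<k),\qquad
 \{\Gamma_k^+,\gamma^+\},
\]
and also in $\{\gamma^-,\Gamma_1^-\}$ when $\gamma$ is homoclinic.
\end{lemma}

\begin{proof}
Join each marked point to $\zero$ along its orbit, forwards from $\Gamma^+$
and backwards from $\Gamma^-$. These arcs cut the interior of $C$ into
sectors, as in (F3). Each pair in the statement comes from a component $Y$
of $Z_k$ with $\chi_H(Y)=\{\zero\}$, at which two ends of vertical orbits in
$\Bd Q$ arrive. Let $U$ be the set of points of $(0,1)^2$ within distance
$\delta$ of $Y$. It is connected and, for small $\delta$, its image
$\chi_H(U)$ lies inside $C$. This image misses the orbits of $\X$, so it
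lies in one sector. Its closure contains terminal pieces of the two arcs
issuing from the given pair. These arcs therefore bound the sector.
\end{proof}

We now form words whose letters are marked points. A bar denotes reversal.
A word is a \emph{chain} if its letters are distinct and any two consecutive
ones are neighbours.

Let $\Gamma$ be a homoclinic separatrix. Both sides of the circle
$\Gamma\cup\{\zero\}$ meet the tube of $T_\Gamma$, so $\Gamma$ borders one
half strip inside $E(\Gamma)$ and one outside. The canonical region $\Omega$
containing the former is the \emph{inner region} of $\Gamma$. Let $\gamma$
be its representative, and let its itineraries be
$(\Gamma_1,\dots,\Gamma_k)$, with $\Gamma=\Gamma_j$, and
$(\Delta_1,\dots,\Delta_m)$. The entries other than $\Gamma_j$ are
homoclinic separatrices enclosed by $\Gamma$. The region $\Omega$ lies
outside each of them, because $\Gamma\subset\Bd\Omega$ does. Hence they are
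distinct and, as they all lie in $\Bd\Omega$, none encloses another. By
recursion on the number of enclosed separatrices, define the \emph{block} of
$\Gamma$ as
\begin{equation}
\label{block}
\begin{split}
 B(\Gamma)={}&\Gamma^-\;\rB(\Gamma_{j-1})\cdots\rB(\Gamma_1)\;
   \gamma^-\;B(\Delta_1)\cdots B(\Delta_m)\;\gamma^+\\
  &\qquad\rB(\Gamma_k)\cdots\rB(\Gamma_{j+1})\;\Gamma^+ .
\end{split}
\end{equation}
By induction and Lemma~\ref{corners}, $B(\Gamma)$ is a chain from $\Gamma^-$
to $\Gamma^+$, its letters belong to orbits in $E(\Gamma)$, and \emph{its
length is a multiple of $4$.}

Next, by Corollary~\ref{types}, each heteroclinic separatrix heads two
itineraries of heteroclinic regions, and each such region has two
itineraries headed by heteroclinic separatrices. Start from a heteroclinic
separatrix $\Sigma$, enter one of the two half strips it borders, and keep
going. We obtain a cycle
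\[
 \Sigma=\Sigma_0,\ \Omega_1,\ \Sigma_1,\ \dots,\ \Omega_N,\ \Sigma_N=\Sigma
\]
with no other repetitions. If $\Omega_i$ has representative $\gamma_i$ and
itineraries $(\Sigma_{i-1},\Delta_1,\dots,\Delta_a)$ and
$(\Sigma_i,\Lambda_1,\dots,\Lambda_b)$, put
\begin{equation}
\label{top}
 W_i=B(\Delta_1)\cdots B(\Delta_a)\;\gamma_i^+\;
     \rB(\Lambda_b)\cdots\rB(\Lambda_1)\;\Sigma_i^+ .
\end{equation}
Finally, let $W=W_1\cdots W_N$.

\begin{proposition}
\label{word}
Let $\Theta$ be an orientation of $\RR$. For a suitable choice of the first
half strip, $W$ lists all marked points in the order in which they are met
along $C$, in the sense given by $\Theta$, starting just after $\Sigma^+$.
\end{proposition}

\begin{proof}
The homoclinic separatrices displayed in \eqref{top}, for all $i$, are
distinct, since each borders only one half strip outside it. None encloses
another, since each is a limit of heteroclinic orbits. So the letters of $W$
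are distinct, and $W$ is a chain by Lemma~\ref{corners}.

Let $G$ be the union of the closures in $M$ of the canonical regions used in
forming $W$. Every separatrix in $G$ contributes its marked points to $W$,
and both half strips it borders lie in $G$. Hence $G$ is open as well as
closed in $M$, so $G=M$ and $W$ contains all marked points. A chain
containing all marked points goes round $C$ in one of the two senses.
Choosing the other half strip at $\Sigma$ reverses the order of all letters
but the last, and gives the other sense.
\end{proof}

We can now recall the invariant of \cite[Section~4]{EJ1}. Fix $\Theta$ and
$\Sigma$, and order the marked points as in Proposition~\ref{word}.

\begin{definition}
\label{feasible}
The canonical regions are labelled by vectors of positive integers. The
heteroclinic ones are $\Omega_1,\dots,\Omega_N$, as above. Given $\Omega_v$,
let $\Gamma_{v,1},\dots,\Gamma_{v,\lambda(v)}$ be the homoclinic
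separatrices in $\Bd\Omega_v$ which do not enclose $\Omega_v$, in the order
of their $\omega$-points, and let $\Omega_{v,l}$ be the inner region of
$\Gamma_{v,l}$. Let $\sigma(v)$ count those of these $\omega$-points which
precede the greatest marked point of the representative of $\Omega_v$. If
$v$ has length at least two, let $\rho(v)$ count those which precede the
least one. The \emph{canonical feasible set} $L$ of $(\Phi,\Theta,\Sigma)$
consists of the vectors
\[
 \bigl(i,\sigma(i)+\tfrac23\bigr),\quad\bigl(i,\lambda(i)+1\bigr)
\]
for $1\leq i\leq N$, and the vectors
\[
 (v,0),\quad\bigl(v,\rho(v)+\tfrac13\bigr),\quad
 \bigl(v,\sigma(v)+\tfrac23\bigr),\quad\bigl(v,\lambda(v)+1\bigr)
\]
for all labels $v$ of length at least two.
\end{definition}

Thus the $\Gamma_{v,l}$ are the separatrices whose blocks appear in the
formula \eqref{block} or \eqref{top} for $\Omega_v$, numbered as they occur
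in $W$. By Proposition~\ref{word}, each region gets exactly one label.
Knowing $L$ amounts to knowing the numbers $N$, $\lambda(v)$, $\rho(v)$ and
$\sigma(v)$. These depend only on the itineraries, on $\Sigma$ and on the
first half strip, so condition (iii) of the theorem does not depend on the
skeletons or the circles.

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(ii). By Remark~\ref{invariance} the flows have the same
itineraries. Let $h$ be the equivalence given by Lemma~\ref{gluing}, and let
$C$ be a small circle for $\X$. Then $\xi(\Gamma)=h(\Gamma)$ is a
compatibility bijection, with $C'=h(C)$ and $\mu=h|_C$. It preserves
heteroclinic separatrices, and there is one by Corollary~\ref{types}.

(ii)$\Rightarrow$(iii). Let $\Sigma$ and $\Sigma'=\xi(\Sigma)$ be
heteroclinic separatrices, and choose $\Theta,\Theta'$ so that $\mu$
respects the corresponding senses of $C$ and $C'$. Then $\mu$ takes the word
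$W$ of $\Phi$ to the word $W'$ of $\Phi'$ letter by letter, and two letters
lie on the same orbit if and only if their images do.

This information tells separatrices from representatives. The letters with
no partner on their orbit are those of heteroclinic orbits. By \eqref{top}
they belong alternately to representatives and to separatrices, beginning
with a representative. For a homoclinic orbit, \eqref{block} shows that the
number of letters strictly between its two marked points is
\[
 2 \bmod 4\ \text{ for a separatrix},\qquad
 0 \bmod 4\ \text{ for a representative}.
\]
Hence $\mu$ respects the division of $W$ into the words $W_i$ and into
blocks, as well as the places of the representatives. The numbers
$N,\lambda(v),\rho(v),\sigma(v)$ are then the same for both flows, and so
are the canonical feasible sets.

(iii)$\Rightarrow$(i). By Lemma~\ref{gluing}, it is enough to recover the
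itineraries from $L$. Call a label $v$ of length at least two \emph{direct}
if $\Gamma_v^-$ precedes $\Gamma_v^+$ in $W$, and \emph{reversed} otherwise.
By \eqref{top}, $(i,l)$ is direct exactly when $l\leq\sigma(i)$. By
\eqref{block}, $(v,l)$ is of the same type as $v$ exactly when
$\rho(v)<l\leq\sigma(v)$. So $L$ determines the type of every label. The
same two formulas show that the itineraries of $\Omega_i$ are
\[
 (\Sigma_{i-1},\Gamma_{i,1},\dots,\Gamma_{i,\sigma(i)}),\qquad
 (\Sigma_i,\Gamma_{i,\lambda(i)},\dots,\Gamma_{i,\sigma(i)+1}),
\]
and that those of $\Omega_v$ are
\[
 (\Gamma_{v,\rho(v)},\dots,\Gamma_{v,1},\Gamma_v,
  \Gamma_{v,\lambda(v)},\dots,\Gamma_{v,\sigma(v)+1}),\qquad
 (\Gamma_{v,\rho(v)+1},\dots,\Gamma_{v,\sigma(v)})
\]
if $v$ is direct, and these two lists read backwards if $v$ is reversed.
Matching the separatrices and regions with equal labels completes the proof.
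\end{proof}

\begin{remark}
No separatrix is the only entry of both itineraries containing it, because
the right halves of the two squares would then glue into a solid strip
around it. In terms of $L$, this rules out
\begin{itemize}
\item $\sigma(i)=\lambda(i)$ together with $\sigma(i+1)=0$ (indices modulo
 $N$);
\item $\rho(v)+1=l=\sigma(v)$ together with $\rho(v,l)=0$ and
 $\sigma(v,l)=\lambda(v,l)$.
\end{itemize}
These yield conditions (iii) and (iv) of \cite[Definition~4.4]{EJ1}, so $L$
is feasible in the sense of that paper. In its arXiv version the second
restriction is imposed only when $\lambda(v)=1$. As we have just seen, a set
must satisfy it for all values of $\lambda(v)$ if it is to come from a flow.
This has no effect on Theorem~\ref{main}.
\end{remark}

\end{document}
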